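\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin={2.5cm,2cm},includefoot]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\sle}{SLE$(16/3)$}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[FK Ising interfaces and hypergeometric SLE]
{FK Ising interfaces and hypergeometric SLE\\ via the FKG inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
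We give a short proof of a theorem of Kemppainen and Smirnov: under
alternating boundary conditions on four arcs, an FK Ising interface
conditioned on its endpoint converges to hypergeometric SLE. The
conditioned interface has a bounded density with respect to the Dobrushin
interface. We find the limit of this density from the FKG inequality and
the known convergence of the Dobrushin interface.
\end{abstract}
\maketitle

\section{Introduction}

Schramm's SLE curves \cite{Sch} describe scaling limits of interfaces in
critical planar models. In the FK Ising model with one wired and one free
boundary arc (Dobrushin boundary conditions), the interface converges to
chordal \sle{} \cite{Smi,CDHKS}. With two arcs of each kind there are two
interfaces, which pair up the four marked points in one of two ways.
Kemppainen and Smirnov \cite{KSh} proved that, once the pairing is fixed,
an interface converges to hypergeometric SLE (hSLE).

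Two kinds of proof are known. The first solves a discrete boundary value
problem with four or more marked points, and recovers the driving process
from the resulting observable. This is the route of \cite{KSh}, which rests
on \cite{KSb}, and of \cite{Izy,FPW}. The second, due to Wu \cite{Wu} for
the spin model and to Beffara, Peltola and Wu \cite{BPW} for the FK model,
starts from the Dobrushin case. Crossing estimates give a subsequential
limit of the pair of interfaces, in which each curve is an SLE given the
other. One then needs a uniqueness theorem for such pairs
\cite{BPW,MSW,Zhan}, and a proof that hSLE produces one \cite{Wu}.

We also start from the Dobrushin case, but we pass to the limit directly in
a Radon--Nikodym derivative. Beyond the Dobrushin case, the proof needs no
observable, crossing estimate, tightness argument or uniqueness theorem.
That the derivative is a ratio of partition functions is a familiar
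principle \cite{BBK,Law09}; the obstacle to using it has been the control of
such ratios in rough domains (see the introduction of \cite{Izy}). Our
contribution is Proposition~\ref{prop}, which gives this control by a short
FKG argument. The resulting description of the limit as a weighted SLE, and
the martingale of Section~\ref{ssec:drift}, are not new: see Kozdron and
Lawler \cite{KL} for $\kappa\le4$ and Wu \cite[Section~3]{Wu} for
$\kappa<8$.

\subsection{The FK Ising model with four marked points}

We use the discrete domains of \cite{KSh}. Thus $\Omega_\delta$ is a simply
connected lattice polygon of mesh $\delta$, with boundary points
$a_\delta,b_\delta,c_\delta,d_\delta$ in counterclockwise order. Disjoint
primal paths $I_\delta$ and $J_\delta$ run along $[d_\delta a_\delta]$ and
$[b_\delta c_\delta]$, and dual paths run along the other two arcs. Let
$G_\delta$ be the primal graph in $\Omega_\delta$, including $I_\delta$ and
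$J_\delta$. Let $\phi$ be the critical FK Ising measure on $G_\delta$ with
\emph{free} boundary conditions, which gives a configuration the weight
\[
 \sqrt2^{\;\#\text{open edges}}\;2^{\,\#\text{clusters}} .
\]

Alternating boundary conditions are obtained by conditioning all edges of
$I_\delta$ and $J_\delta$ to be open. The interface $\gamma_\delta$ from
$a_\delta$, a simple curve on the square--octagon lattice, ends at
$d_\delta$ exactly when $I_\delta$ and $J_\delta$ lie in different clusters.
Let $\P^+_\delta$ be its law conditioned on this event. Wiring the two arcs
together multiplies all weights on this event by the same constant, so it
does not change $\P_\delta^+$.

\subsection{Setting and notation for the scaling limit}

We assume Carath\'eodory convergence to a bounded simply connected domain
$\Omega$. That is, conformal maps $f_\delta:\D\to\Omega_\delta$ converge
locally uniformly to a conformal map $f:\D\to\Omega$, and the preimages of
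the marked points converge to distinct points $a,b,c,d$ of the unit circle.
No boundary regularity is assumed. We identify curves and subgraphs with
their images under $f_\delta^{-1}$. By the Beurling estimate, the diameters
of the lattice faces then tend to zero uniformly. Put $I=[da]$ and $J=[bc]$.
Curves in $\overline\D$ are compared in the uniform metric modulo
reparametrization.

For Loewner evolutions we pass to the upper half-plane by converging
M\"obius maps that send $d_\delta$ to $\infty$. The points $a,b,c$ become
$U_0<V_0<W_0$. For a curve from $U_0$ with Loewner maps $g_t$ and driving
function $U_t$, put
\[
 X_t=g_t(V_0)-U_t,\qquad Y_t=g_t(W_0)-g_t(V_0),\qquad t<\tau,
\]
where $\tau$ is the time at which $X_t$ reaches zero, that is, the hitting
time of $[V_0,\infty)$.

\subsection{Hypergeometric SLE}

The hypergeometric \sle{} is driven, up to time $\tau$, by the solution of
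\begin{equation}\label{eq:hsle}
 \de U_t=\frac4{\sqrt3}\,\de B_t+
 \left(-\frac2{X_t}+\frac2{X_t+Y_t}
 -\frac43\,\frac{Y_t\big(\sqrt{1+X_t/Y_t}-1\big)}{X_t(X_t+Y_t)}\right)\de t .
\end{equation}
The coefficients are smooth for $X_t,Y_t>0$, so the solution is unique. The
drift vanishes at $Y_t=0$, and after time $\tau$ the curve continues as a
chordal \sle{} towards $\infty$.

\subsection{The main result}

\begin{theorem}[Kemppainen--Smirnov]\label{thm}
As $\delta\to0$, the laws $\P_\delta^+$ converge weakly to the law $\P^+$ of
hypergeometric \sle. The convergence holds for the whole curves in
$\overline\D$. It also holds, locally uniformly, for the curves parametrized
by capacity and for their driving functions.
\end{theorem}

We use the FKG inequality and the domain Markov property \cite{Gri}, and
three published results about a single curve.

\begin{known}[{\cite[Theorems 2 and 3]{CDHKS}, \cite{Smi,KSr}}]\label{A}
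Let discrete domains with one wired and one free arc converge in the
Carath\'eodory sense to a bounded simply connected domain with two distinct
marked prime ends. Then the critical FK Ising interfaces, carried to $\D$ by
the converging conformal maps, converge weakly as curves to chordal \sle.
\end{known}

The usual ways of drawing a discrete domain differ by a boundary layer of
width $O(\delta)$. This changes the maps to $\D$ by $o(1)$ and does not
affect the statement.

For a compact set $K\subset\overline\D$, let $p(K)$ be the probability that
a Brownian excursion in $\D$ from $b$ to $c$ avoids $K$. Put
\[
 N_r=\{z\in\overline\D:\dist(z,J)<r\},\qquad
 \sigma_r=\{z\in\overline\D:\dist(z,J)=r\}.
\]
We only consider $r$ so small that $\sigma_r$ is a crosscut. The next result
is the restriction formula of Lawler, Schramm and Werner
\cite[Section~5]{LSW}, \cite{LW}. For $4<\kappa<8$ it is recorded in
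\cite[Lemma~2.3]{BPW}.

\begin{known}\label{B}
Let $K\subset\overline\D$ be compact and connected, meet the circle, and be
disjoint from $J$. Let $D$ be the component of $\D\setminus K$ adjacent to
$J$. Let $\nu$ and $\nu_D$ be the laws of \sle{} from $b$ to $c$ in $\D$ and
in $D$. If $r<\dist(K,J)$, then on the set of curves $\eta\subset N_r$,
\[
 \frac{\de\nu_D}{\de\nu}(\eta)=p(K)^{-1/16}\,e^{m(\eta)} .
\]
Here $m(\eta)$ is a fixed positive multiple of the Brownian loop measure of
the loops in $\D$ that meet both $\eta$ and $\D\setminus D$.
\end{known}

In this formula $p(K)$ is the ratio of the boundary Poisson kernels of $D$
and $\D$ at $(b,c)$ \cite[Proposition~4.1]{LSW}. The bound $m(N_r)$ for
$m(\eta)$ is finite, since the loops it counts have diameter bounded below.
It decreases to zero as $r\to0$, since each loop is a compact subset of the
open disc.

\begin{known}[{\cite[Lemma 6.6]{RS}}]\label{C}
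For chordal \sle{} from $U_0$ to $\infty$, the time $\tau$ is almost surely
finite, and the law of the hitting point $\gamma(\tau)$ has no atoms and has
unbounded support. In particular, \sle{} misses with positive probability
any closed boundary arc that contains neither of its endpoints.
\end{known}

\section{Scaling limit of the conditioned interface}

\subsection{The discrete density}

In this subsection we omit the index $\delta$. Let $S$ and $T$ be connected
subgraphs of $G$. Write $\op(S)$ for the event that all edges of $S$ are
open, and $\cl(T)$ for the event that all edges touching $T$ are closed.
Conditioning on $\cl(T)$ gives the free model on $G\setminus T$. Define
\[
 \rho(S,T)=\frac{\phi[\op(S)\cap\cl(T)]}{\phi[\op(S)]\,\phi[\cl(T)]},
 \qquad
 \lambda(S,T)=\frac{\phi[\cl(S)\cap\cl(T)]}{\phi[\cl(S)]\,\phi[\cl(T)]} .
\]
The FKG inequality, on $G$ and on its subgraphs, gives
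\begin{equation}\label{eq:fkg}
 \begin{gathered}
 \rho\le1\le\lambda,\qquad \rho(S,T)\text{ is decreasing in }T,\\
 \lambda\text{ is symmetric and increasing in each argument.}
 \end{gathered}
\end{equation}

For disjoint $S$ and $T$, put
\[
 \Q_S=\phi[\,\cdot\mid\op(S)],\qquad
 \Q_S^T=\phi[\,\cdot\mid\op(S)\cap\cl(T)] .
\]
Under these measures $S$ lies in a single cluster $C_S$. Under $\Q_S$, given
$C_S$, the configuration on $G\setminus C_S$ is the free model. Hence, if an
event $E$ is determined by $C_S$ and implies $C_S\cap T=\emptyset$, then
\begin{equation}\label{eq:key}
 \rho(S,T)\;\Q_S^T[E]=\frac{\Q_S[E\cap\cl(T)]}{\phi[\cl(T)]}
 =\Q_S\big[\ind_E\,\lambda(C_S,T)\big].
\end{equation}

The measure $\Q_I$ is the model with Dobrushin boundary conditions. Its
interface $\gamma$ follows the boundary of $C_I$ from $a$ to $d$. By the
same Markov property,
\[
 \Q_I\big[\op(J)\cap\{C_I\cap J=\emptyset\}\bigm|C_I\big]
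 =\phi[\op(J)]\;\rho(J,C_I),
\]
where both sides vanish if $C_I$ meets $J$. For an initial piece $\eta$ of
$\gamma$, let $T(\eta)$ be the union of $I$ and the open path that runs
along $\eta$. By planarity, either both $C_I$ and $T(\gamma)$ meet $J$, or
deleting them leaves the same component of $J$. So
$\rho(J,C_I)=\rho(J,T(\gamma))$, and
\begin{equation}\label{eq:density}
 \frac{\de\P_\delta^+}{\de\Q_I}(\gamma)
 =\frac{R_\delta(\gamma)}{\Q_I[R_\delta(\gamma)]},
 \qquad\text{where}\quad R_\delta(\eta)=\rho\big(J,T(\eta)\big).
\end{equation}
By \eqref{eq:fkg}, $R_\delta$ takes values in $[0,1]$ and decreases as
$\eta$ grows.

\subsection{Scaling limit of the density}

\begin{proposition}\label{prop}
Let $T_\delta\supset I_\delta$ be connected subgraphs that converge in the
Hausdorff metric to a compact set $K$ disjoint from $J$. Then
\[
 \rho(J_\delta,T_\delta)\to p(K)^{1/16}.
\]
\end{proposition}

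The proof uses \eqref{eq:key} twice, once with $T_\delta$ open and once with
$T_\delta$ deleted. We first record what Theorem~\ref{A} says about the
measures involved.

Let $D,\nu,\nu_D$ be as in Theorem~\ref{B}. Let $(xy)$ be the maximal open
arc of the circle that contains $J$ and avoids $K$, and let $\nu'_D$ be the
law of \sle{} in $D$ from $x$ to $y$. For $r<\dist(K,J)$, let $E_r$ be the
event that $\sigma_r$ is missed, by the cluster of the wired subgraph in the
discrete setting and by the curve in the continuum.

\begin{lemma}\label{lem}
Let $S_\delta\supset J_\delta$ be connected subgraphs that converge to $J$
in the Hausdorff metric. For all $r$ outside a countable set, which does not
depend on $(S_\delta)$,
\begin{align*}
 \Q_{J_\delta}[E_r]&\to\nu[E_r], &
 \Q_{J_\delta}^{T_\delta}[E_r]&\to\nu_D[E_r],\\
 \Q_{T_\delta}[E_r]&\to\nu'_D[E_r], &
 \Q_{T_\delta}^{S_\delta}[E_r]&\to\nu'_D[E_r].
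\end{align*}
\end{lemma}

\begin{proof}
Each measure is obtained from the free model by opening one connected
subgraph and possibly deleting another, and each of these subgraphs contains
a boundary arc. So the undetermined edges in the component of $\sigma_r$
form a domain with one wired and one free arc. They carry the Dobrushin
measure, whose interface bounds the cluster. Up to a boundary layer and cuts
of lattice size, this domain is a component of the complement of the
subgraphs. Hausdorff convergence therefore gives kernel convergence, to $\D$
in the first case and to $D$ in the other three.

To see that the marked points converge, it suffices to check that the
harmonic measure of the free arc converges. This is clear in the first two
cases, where the wired arc is $J_\delta$. In the last two, $T_\delta$ is
connected and passes within $o(1)$ of $x$ and of $y$. A Brownian motion
started in $D$ can thus reach the circle outside $(xy)$ before $T_\delta$
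only by visiting an $o(1)$-neighbourhood of $x$ or $y$. By the Beurling
estimate, the harmonic measure of the free arc tends to that of $(xy)$ in
$D$.

Near $\sigma_r$ all these domains coincide with the disc. By Schwarz
reflection, their uniformizing maps converge uniformly on $\sigma_r$,
endpoints included. Theorem~\ref{A} now gives the four limits, unless the
limiting curve touches $\sigma_r$ without crossing it with positive
probability. This requires $r$ to be an atom of the law of the largest (for
$\nu,\nu_D$) or smallest (for $\nu_D'$) distance from a point of the curve
to $J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
We take $r$ outside the exceptional set of the lemma.

\smallskip
\emph{Step 1: $\lambda(T_\delta,S_\delta)\to1$ for every sequence
$(S_\delta)$ as in the lemma.} By Theorem~\ref{C}, a curve with law $\nu'_D$
misses $J$ with positive probability. So we can fix $r$ with
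$\nu'_D[E_r]>0$. For small $\delta$, the crosscut $\sigma_r$ separates
$S_\delta$ from $T_\delta$. By \eqref{eq:fkg} and \eqref{eq:key},
\[
 \Q_{T_\delta}^{S_\delta}[E_r]
 \;\ge\;\rho(T_\delta,S_\delta)\,\Q_{T_\delta}^{S_\delta}[E_r]
 \;=\;\Q_{T_\delta}\big[\ind_{E_r}\lambda(C_{T_\delta},S_\delta)\big]
 \;\ge\;\lambda(T_\delta,S_\delta)\,\Q_{T_\delta}[E_r].
\]
By the lemma, the probabilities at the two ends have the same positive
limit. Since $\lambda\ge1$, the claim follows.

The claim holds along any subsequence of meshes. Hence, by a diagonal
argument,
\[
 \Lambda_r:=\limsup_{\delta\to0}\;\max_{S}\;\lambda(S,T_\delta)
 \quad\text{tends to $1$ as $r\to0$},
\]
where the maximum is over connected subgraphs $S$ with
$J_\delta\subset S\subset N_r$.

\smallskip
\emph{Step 2: the limit of $\rho$.} On the event $E_r$, the cluster of
$J_\delta$ is such a subgraph. So \eqref{eq:key} gives
\[
 \Q_{J_\delta}[E_r]\;\le\;
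 \rho(J_\delta,T_\delta)\,\Q_{J_\delta}^{T_\delta}[E_r]
 \;\le\;(\Lambda_r+o(1))\,\Q_{J_\delta}[E_r].
\]
Theorem~\ref{B} gives the continuum counterpart
\[
 \nu[E_r]\;\le\;p(K)^{1/16}\,\nu_D[E_r]\;\le\;e^{m(N_r)}\,\nu[E_r].
\]
Moreover $\nu[E_r]>0$. Indeed, \sle{} from $b$ to $c$ in $N_r$ misses the
boundary arc $\sigma_r$ with positive probability. So for some $r'<r$ it
stays in $N_{r'}$ with positive probability, and by Theorem~\ref{B} with
$K=\sigma_r$ the same is true under $\nu$.

By the lemma and the two displays, every limit point of
$\rho(J_\delta,T_\delta)$ lies between $e^{-m(N_r)}p(K)^{1/16}$ and
$\Lambda_r\,p(K)^{1/16}$. Let $r\to0$.
\end{proof}

\subsection{The limit as a weighted SLE}\label{ssec:weight}

Let $\Q$ be the law of chordal \sle{} from $a$ to $d$. By Theorem~\ref{A}
and Skorokhod's theorem, along any sequence $\delta\to0$ we can couple the
Dobrushin interfaces $\gamma_\delta$ with a curve $\gamma$ of law $\Q$ so
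that $\gamma_\delta\to\gamma$ almost surely. We claim that
\begin{equation}\label{eq:as}
 R_\delta(\gamma_\delta)\to p(\gamma)^{1/16}\qquad\text{almost surely.}
\end{equation}

Put $p_t=p(\gamma[0,t])$. By Theorem~\ref{C}, $\gamma(\tau)\notin\{V_0,W_0\}$
almost surely. The excursion meets the boundary only at its endpoints, so
$p_t\downarrow p_\tau$ as $t\uparrow\tau$. There are two cases.

If $\gamma(\tau)>W_0$, then $\gamma[0,\tau]$ misses $J$ and shields it from
the rest of the curve. Thus $\gamma\cap J=\emptyset$ and
$p(\gamma)=p_\tau>0$. Now \eqref{eq:as} is Proposition~\ref{prop} with
$T_\delta=T(\gamma_\delta)$ and $K=I\cup\gamma$.

If $V_0<\gamma(\tau)<W_0$, then $\gamma[0,\tau]$ separates $b$ from $c$, so
$p(\gamma)=p_\tau=0$. Fix $t<\tau$ and choose initial pieces $\eta_\delta$
of $\gamma_\delta$ that converge to $\gamma[0,t]$. By monotonicity and
Proposition~\ref{prop},
\[
 R_\delta(\gamma_\delta)\le R_\delta(\eta_\delta)\to p_t^{1/16}.
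\]
Letting $t\uparrow\tau$ proves \eqref{eq:as} in this case too.

The first case has positive probability and $0\le R_\delta\le1$. So
\eqref{eq:density}, \eqref{eq:as} and bounded convergence show that
$\P_\delta^+$ converges weakly to the measure $\P^+$ given by
\begin{equation}\label{eq:limit}
 \frac{\de\P^+}{\de\Q}(\gamma)=\frac{p(\gamma)^{1/16}}{\Q[\,p(\gamma)^{1/16}]}.
\end{equation}

\subsection{The driving process of the weighted curve}\label{ssec:drift}

We work under $\Q$, so that $\de U_t=\frac4{\sqrt3}\de B_t$. For $t<\tau$,
put $s_t=X_t+Y_t$ and $z_t=X_t/s_t$. The ratio of Poisson kernels is
$p_t=g_t'(V_0)\,g_t'(W_0)\,Y_0^2/Y_t^2$. The Loewner equation and It\^o's
formula give
\begin{gather}
 \partial_t\log p_t=-\frac{2(1-z_t)^2}{z_t^2s_t^2},\qquad
 \partial_t\log Y_t=-\frac{2}{z_ts_t^2},\label{eq:ode}\\
 \de z_t=\frac{(1-z_t)(6-10z_t)}{3z_ts_t^2}\,\de t
 -\frac{1-z_t}{s_t}\,\de U_t .\notag
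\end{gather}
Hence $M_t=p_t^{1/16}\,\Psi(z_t)$ is a local martingale whenever
\[
 \frac83\,\Psi''+\frac{6-10z}{3z(1-z)}\,\Psi'-\frac1{8z^2}\,\Psi=0 .
\]
For $\Psi=z^{3/8}F$ this becomes
$z(1-z)F''+(\frac32-2z)F'-\frac3{16}F=0$, which is solved by
${}_2F_1(\frac34,\frac14;\frac32;z)=\sqrt{2/(1+\sqrt{1-z})}$. We take
\[
 \Psi(z)=z^{3/8}\big(1+\sqrt{1-z}\,\big)^{-1/2},
\]
which increases from $\Psi(0)=0$ to $\Psi(1)=1$. Then $M$ is a bounded
martingale, and it has a limit $M_\tau$ as $t\uparrow\tau$.

This limit is $p(\gamma)^{1/16}$. If $p_\tau=0$, this is clear. Otherwise
$V_0$ and $W_0$ are swallowed together, so $\log Y_t\to-\infty$ while
$\log p_t$ stays bounded. The ratio $(1-z_t)^2/z_t$ of the two derivatives
in \eqref{eq:ode} must therefore have lower limit zero. Thus $z_t\to1$ along
a sequence of times tending to $\tau$, and $M_\tau=p_\tau^{1/16}$.

The density \eqref{eq:limit} is therefore $M_\tau/M_0$. By Girsanov's
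theorem, under $\P^+$ and before time $\tau$ the driving process has drift
\[
 -\frac{16}3\,\frac{\Psi'(z_t)}{\Psi(z_t)}\,\frac{1-z_t}{s_t}
 =-\frac{2(1-z_t)}{X_t}-\frac{4}{3s_t}\,\frac{\sqrt{1-z_t}}{1+\sqrt{1-z_t}} .
\]
Since $1-z_t=Y_t/s_t$, this is the drift in \eqref{eq:hsle}. The density
depends only on $\gamma[0,\tau]$, so after time $\tau$ the curve is a
chordal \sle. Hence $\P^+$ is the law of hypergeometric \sle.

\subsection{Convergence of the driving functions}

The other two modes of convergence in Theorem~\ref{thm} follow by a standard
deterministic argument. Couple curves $\gamma_n$ of law $\P^+_{\delta_n}$ so
that they converge to $\gamma$ of law $\P^+$. Since $\P^+\ll\Q$, the curve
$\gamma$ has strictly increasing capacity and a continuous driving function.
Capacity is continuous under uniform convergence, so the capacity
parametrizations converge locally uniformly.

Let $t_n\to t$. There are times $u>t$ arbitrarily close to $t$ such that
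$\gamma(u)$ lies in the domain of $g_t$. For such $u$, kernel convergence
gives $g^n_{t_n}(\gamma_n(u))\to g_t(\gamma(u))$. The Beurling estimate
\cite[Lemma~4.1]{Law} gives
\[
 \big|g^n_{t_n}(\gamma_n(u))-U^n_{t_n}\big|
 \le C\,\big(\diam\gamma_n[t_n,u]\big)^{1/2},
\]
with $C$ bounded for bounded times. As $u\downarrow t$ we have
$g_t(\gamma(u))\to U_t$, and so $U^n_{t_n}\to U_t$. This is locally uniform
convergence, and Theorem~\ref{thm} is proved.\qed

\subsection{The second interface}

Given $\gamma_\delta$, the conditioned model on the component of $J_\delta$
has the law $\Q_{J_\delta}^{T(\gamma_\delta)}$. This is a Dobrushin measure,
and its domain converges as in Lemma~\ref{lem}. By Theorem~\ref{A}, the
second interface, viewed in the uniformizing coordinate of that domain,
converges jointly with $\gamma_\delta$ to an independent chordal \sle. This
is the sampling rule for the pair described in \cite{KSh}.

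\section{Comparison with percolation}

Kemppainen and Smirnov \cite{KSh} also compute the conditioned interface for
percolation. For independent edges, our weight $R_\delta$ is simply the
indicator that the open path along the interface misses $J_\delta$. This
agrees with the fact that the restriction exponent $(6-\kappa)/(2\kappa)$,
which is $1/16$ above, vanishes at $\kappa=6$.

In one respect the FK Ising case is the easier one. In percolation a curve
that narrowly misses $J_\delta$ has full weight, and a crossing estimate is
used to show that such curves are rare. Here the exponent is positive, so
these curves have small weight, and the second case in
Section~\ref{ssec:weight} needs only monotonicity.

\end{document}
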